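\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}

\def \Z {\mathbb{Z}}
\def \Q {\mathbb{Q}}
\def \C {\mathbb{C}}
\def \H {\mathcal H}
\def \T {\mathcal T}
\def \F {\mathcal F}

\begin{document}

\title[]{A Complete Set of Finite Type Link-homotopy Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Integer-valued polynomials in Milnor's $\mu$-numbers, reduced modulo primes,
are shown to give a complete set of finite type link-homotopy invariants for
any number of components. For six components, the least type of a rational
link-homotopy invariant other than a polynomial in the linking numbers is 14,
and explicit invariants of this type detect invertibility. This answers two
questions of X.-S. Lin. The method also shows that two links have the same
finite type invariants exactly when they are $C_n$-equivalent for all $n$.
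\end{abstract}
\maketitle

\section{Introduction}

Habegger and Lin \cite{HL} described the link-homotopy classes of ordered,
oriented $k$-component links as orbits in a nilpotent group $\H(k)$ of string
links. Milnor's $\mu$-numbers are integer coordinates on this group, and a
$\mu$-number of length $m$ is given degree $m-1$. A rational polynomial in these
coordinates which is constant on orbits is a {\it link-homotopy invariant
polynomial}. It is {\it non-trivial} if it is not a polynomial in the linking
numbers $l_{ij}$. Lin \cite{L2} proved that non-trivial ones exist for
$k\geq6$, and for $k=6$ he gave one of degree 22 which changes sign when all
components are reversed. He asked whether there is a complete set of invariant
polynomials, and whether a shorter one can detect invertibility.

Our main result is that, for every $k$, there is a complete set of invariant
polynomials modulo primes (Theorem \ref{complete}). In particular, finite type
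link-homotopy invariants classify links up to link-homotopy. The reduction
modulo primes cannot be avoided. For each $k\geq3$ every prime is needed, and so
are invariants of arbitrarily high type (Theorem \ref{sharp}).

For the second question we find the optimal degree when $k=6$. We construct
twenty invariant polynomials of degree 14 which detect invertibility. They
generate all the invariants that are linear in the triple linking numbers,
including Lin's (Theorem \ref{fourteen}). Every rational link-homotopy
invariant of six-component links of type at most 13 is a polynomial in the
linking numbers (Theorem \ref{optimal}).

The first result comes from viewing links as double cosets in $\H(2k)$, which
are separated in finite quotients by a theorem of Lennox and Wilson \cite{LW}.
The second starts from Lin's translation vectors and the relations among them.
We show that they form a free resolution of a self-dual module of rank two.

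Before Lin's work, Mellor and Thurston \cite{MT} had shown that there are no
non-trivial rational invariants for $k\leq5$, and that there is one of type 212
for $k=9$. The degree 22 is the lowest we have found in the literature, and it
is the one quoted in \cite{Me}. Classifications by numbers with indeterminacy
go back to Milnor \cite{Mi} for $k\leq3$ and Levine \cite{Le} for $k=4$; see
\cite{G,KM} for recent work on four and five components. The triple linking
numbers modulo Lin's translations are studied in \cite{DNOP,AAD}.

The double coset argument is not confined to link-homotopy. Combined with a
theorem of Massuyeau \cite{Ma} on string links, it shows that two links with
the same finite type invariants are $C_n$-equivalent for every $n$ (Theorem
\ref{Cn}). This proves Conjecture (HM) of Melikhov \cite{Me}, which is an
integral form of a problem of Habegger and Meilhan \cite[Problem 5.4]{HMe}.

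We have not determined whether 14 remains optimal for $k\geq7$. For polynomials
in the linking numbers and triple linking numbers, we show that the least
degree over all $k$ lies between 11 and 14, and that only $k=7,8$ remain to be
examined (Theorem \ref{general}).

\section{String Links and Partial Conjugation}

We use the conventions of \cite[\S2]{L2}. Let $\H(k)_n$ be the lower central
series of $\H(k)$. The quotient $\H(k)_{m-1}/\H(k)_m$ is free abelian of rank
$(m-2)!\binom km$, and $\H(k)_k=1$ \cite{HL}. Lift bases of these quotients, in
order of increasing $m$, to elements $u_1,\dots,u_N$. We begin with the
standard pure braids $\tau_{ij}$ in lexicographic order, followed by the
commutators $[\tau_{rt},\tau_{st}]$, $r<s<t$. Every $\sigma\in\H(k)$ is uniquely
of the form
$$\sigma=u_1^{z_1}\cdots u_N^{z_N}.$$
We take the exponents as the $\mu$-numbers of $\sigma$. Those coming from
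$\H(k)_{m-1}/\H(k)_m$ have {\it length} $m$ and {\it degree} $m-1$. The
$\mu$-numbers of length 2 and 3 are the $l_{ij}$ and $\mu(rst)$ of \cite{L2}.

The kernel $K_i$ of the deletion of the $i$-th string is generated by the
$\tau_{ij}$, $j\neq i$. Write $\sigma=\theta g$, where $g\in K_i$ and the $i$-th
string of $\theta$ is split off. A {\it partial conjugation} replaces $\sigma$
by $\theta hgh^{-1}$ with $h\in K_i$. Two elements of $\H(k)$ have
link-homotopic closures if and only if they are related by conjugations and
partial conjugations \cite{HL}.

An invariant with values in an abelian group is {\it of type $d$} if it vanishes
on singular links with more than $d$ double points. Every singular link is the
closure of a singular string link, so the type of a link invariant can be read
off from string links. The next lemma is known, cf.\ \cite{BN}.

\begin{lm}\label{type} A function $\H(k)\to\Q$ is of type $d$ if and only if it
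is a polynomial of degree at most $d$ in the $\mu$-numbers.
\end{lm}

\begin{proof} Let $J$ be the augmentation ideal of $\Z\H(k)$. The $\tau_{ij}$
generate $\H(k)$, and $\tau_{ij}-1$ is a crossing change. So an invariant of
type $d$, with values in any abelian group, vanishes on $J^{d+1}$. Since
$u-1\in J^n$ for $u\in\H(k)_n$, expanding each $u_a^{z_a}=(1+(u_a-1))^{z_a}$
modulo $J^{d+1}$ shows that a rational invariant of type $d$ is a polynomial of
degree at most $d$.

Conversely, Milnor's numbers of length $m$, defined by the Magnus expansion, are
of type $m-1$ \cite{L1,BN}. They span the rational dual of
$\H(k)_{m-1}/\H(k)_m$. By the first part, an exponent of length $m$ is therefore
a linear combination of them, plus a polynomial of degree at most $m-1$ in
shorter exponents. Types add under multiplication, so we conclude by induction.
\end{proof}

Let $\T_m$ be the rational vector space spanned by unitrivalent trees with $m$
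legs labelled in $\{1,\dots,k\}$, modulo antisymmetry, the IHX relation, and
trees with a repeated label. There is an isomorphism
$$(\H(k)_{m-1}/\H(k)_m)\otimes\Q\cong\T_m$$
under which an iterated commutator of generators $\tau_{ij}$ of $K_i$ goes to
the tree of that commutator with its root labelled $i$, up to a sign depending
only on $m$ \cite{BN,HMa}. For a rooted tree $S$ with $m-2$ leaves, let
$(i,j\,|\,S)$ be the tree obtained by attaching two legs $i,j$ to the root of
$S$.

Put $R=\Q[l_{ij}]$, where $l_{ij}=l_{ji}$ and $l_{ii}=0$. A {\it solution of
length $m$} is a linear map $\Omega:\T_m\to R$ such that
\begin{equation}\label{sol}
\sum_j l_{ij}\,\Omega(i,j\,|\,S)=0\qquad\text{for all $i$ and $S$.}
\end{equation}

\begin{lm}\label{top} Let $F$ be a link-homotopy invariant polynomial of degree
$d$ whose longest variables have length $m\geq3$. Then there is a non-zero
solution of length $m$ whose values have degree at most $d-m+1$.
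\end{lm}

\begin{proof} Let $h\in K_i$ be the commutator described by $S$. Partial
conjugation by $h$ multiplies $\sigma=\theta g$ on the right by $[g^{-1},h]$,
and $g\equiv\prod_j\tau_{ij}^{l_{ij}}$ modulo commutators. So it fixes the
$\mu$-numbers of length less than $m$, and translates those of length $m$ by
$\pm\sum_jl_{ij}(i,j\,|\,S)$. Iterating, we see that the derivative of $F$ in
this direction vanishes. Hence $T\mapsto\partial_TF$, $T\in\T_m$, satisfies
(\ref{sol}). Expand this map in monomials in the variables of length at least 3,
and take a non-zero coefficient.
\end{proof}

For $m=3$ we have $\T_3=\Lambda^3\Q^k$. Let $e_1,\dots,e_k$ be the standard
basis, and put
$$\mu=\sum_{r<s<t}\mu(rst)\,e_r\wedge e_s\wedge e_t,\qquad
\lambda_i=\sum_jl_{ij}e_j,\qquad\omega_i=e_i\wedge\lambda_i.$$
Lin's calculation \cite[Lemma 2.6, Theorem 2.7]{L2} says that conjugations and
partial conjugations act on $\mu$ through the translations by the vectors
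$$\mathbf{i}^j=-\omega_i\wedge e_j,\qquad i\neq j.$$
Thus a solution $\Omega$ of length 3 is an $R$-linear form on $\Lambda^3R^k$
which kills all $\mathbf{i}^j$, and then $\Omega(\mu)$ is a link-homotopy
invariant.

Let $\rho$ be the vector with coordinates
$\rho(rst)=-l_{rs}l_{rt}+l_{rs}l_{st}-l_{rt}l_{st}$. Modulo the $\mathbf{i}^j$,
reversing all orientations replaces $\mu$ by $-\mu+\rho$
\cite[Theorem 2.9]{L2}.\footnote{Turning $\tau_{rt}$ over moves it to the other
side of the intermediate strings. This adds $\pm l_{rt}$ to $\mu(rst)$, which is
the translation by $\pm\sum_{i<j}\mathbf{i}^j$.} Hence the vector
$$\nu=2\mu-\rho$$
changes sign modulo the $\mathbf{i}^j$.

\section{Construction of a Complete Set}

Let $E$ be link-homotopy or Habiro's $C_n$-equivalence. The $E$-classes of
$k$-component string links form a finitely generated nilpotent group $G(k)$, by
\cite{HL} and \cite[Theorem 5.4]{Ha}. The group $G(2k)$ acts on the set $G(k)$
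on the left and on the right. Let $S^L$ and $S^R$ be the stabilizers of the
trivial string link $1$ for these two actions. Adding $k$ trivial strings gives
a homomorphism $\iota:G(k)\to G(2k)$ with $\iota(\sigma)\cdot1=\sigma$.

The structure theorem of Habegger and Lin \cite{HL}, in the form proved for both
relations in \cite[\S\S3--4]{HMe}, says that the closures of $\sigma$ and
$\sigma'$ are $E$-equivalent if and only if $\sigma'\in S^R\cdot\sigma$. Since
$\iota(\sigma)\cdot1=\sigma$, this condition is equivalent to
\begin{equation}\label{double}
\iota(\sigma')\in S^R\,\iota(\sigma)\,S^L.
\end{equation}

\begin{lm}\label{sep} Let $S,S'$ be subgroups of a finitely generated nilpotent
group $\Gamma$, and let $g'\notin SgS'$. Then for some prime $p$ there is a
finite $p$-group quotient of $\Gamma$ in which the image of $g'$ is not in the
image of $SgS'$.
\end{lm}

\begin{proof} The product of two subgroups of a polycyclic group is closed in
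the profinite topology \cite{LW}. So $SgS'=S(gS'g^{-1})g$ is closed, and some
finite quotient separates it from $g'$. This quotient and its subgroups are the
direct products of their Sylow subgroups. The image of $SgS'$ is therefore the
product of its projections to the Sylow factors, and one of these projections
misses the projection of $g'$.
\end{proof}

Take $E$ to be link-homotopy. For a power $q$ of a prime $p$, let $Q_q$ be the
quotient of $\H(2k)$ by the subgroup generated by all $q$-th powers. It is a
finite $p$-group. Let $D\subset Q_q$ be a double coset of the images of $S^R$
and $S^L$. For $\sigma\in\H(k)$, put $f_{q,D}(\sigma)=1\in\Z/p$ if the image of
$\iota(\sigma)$ lies in $D$, and $f_{q,D}(\sigma)=0$ otherwise.

\begin{thm}\label{complete} Each $f_{q,D}$ is the reduction modulo $p$ of an
integer-valued polynomial in the $\mu$-numbers, and is a finite type
link-homotopy invariant of links. Two $k$-component links are link-homotopic if
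and only if all $f_{q,D}$ agree on them.
\end{thm}

\begin{proof} By (\ref{double}), $f_{q,D}$ is a link-homotopy invariant of the
closure. Every finite $p$-group quotient of $\H(2k)$ factors through some $Q_q$.
So (\ref{double}) and Lemma \ref{sep} show that these invariants separate all
link-homotopy classes.

The image of $\iota(\sigma)=\iota(u_1)^{z_1}\cdots\iota(u_N)^{z_N}$ in $Q_q$
depends only on the $z_a$ modulo $q$. The functions $\binom zn$ modulo $p$, for
$0\leq n<q$, have period $q$. Their values at $z=0,\dots,q-1$ form a
unitriangular matrix, so they span all functions $\Z/q\to\Z/p$. Hence $f_{q,D}$
is the reduction of an integer combination of products
$\binom{z_1}{n_1}\cdots\binom{z_N}{n_N}$. This combination is an integer-valued
finite type invariant of string links by Lemma \ref{type}. Its reduction is
therefore of finite type too.
\end{proof}

A simple example of an invariant polynomial modulo $p$ is
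$$(1-l_{12}^{p-1})(1-l_{13}^{p-1})(1-l_{23}^{p-1})\,\mu(123).$$
It distinguishes the Borromean rings from the unlink. We show next that neither
the primes nor the types in Theorem \ref{complete} can be restricted.

\begin{thm}\label{sharp} For every $k\geq3$ and every prime $p$, there are two
$k$-component links, not link-homotopic, with the following property. If a
link-homotopy invariant $v$ of type $d$ with values in an abelian group $M$
distinguishes them, then $M$ has an element of order $p$, and $d\geq p-1$.
\end{thm}

\begin{proof} Let $L(a,\delta)$ be the closure of
$\tau_{12}^a[\tau_{13},\tau_{23}]^\delta$. Milnor's invariant
$\bar\mu(123)\in\Z/p$ distinguishes $L(p,0)$ from $L(p,1)$. Put
$f(a,\delta)=v(L(a,\delta))$, and suppose that $f(p,\cdot)$ is not constant. The
partial conjugation $\mathbf{2}^3$ shows that $f(a,\cdot)$ has period $a$. Since
$v$ kills $J^{d+1}$, the differences of $f$ of order $d+1$ vanish in each
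variable.

It follows that $f(p,\cdot)$ is an integer combination of
$f(1,\cdot),\dots,f(d+1,\cdot)$. So it has period $(d+1)!$ as well as period
$p$, which forces $p\leq d+1$. Moreover, for some $n\geq1$ the $n$-th difference
of $f(p,\cdot)$ is a constant $c\neq0$. The $(n-1)$-st difference has period
$p$, so $pc=0$.
\end{proof}

We turn to $C_n$-equivalence.

\begin{thm}\label{Cn} Two links have the same finite type invariants, with
values in arbitrary abelian groups, if and only if they are $C_n$-equivalent for
every $n$. If they are not, they are distinguished by a finite type invariant
with values in $\Z/p$ for some prime $p$.
\end{thm}

\begin{proof} Invariants of type $d$ are constant on $C_{d+1}$-classes of links
and of string links \cite{Ha}. This gives one direction. For the other, suppose
that the closures of $\sigma$ and $\sigma'$ are not $C_n$-equivalent. By
Massuyeau's theorem (\cite[Corollary 1.3]{Ma}; see \cite[Theorem 5.8]{Me} for
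string links), there is an $r\geq1$ such that $2k$-component string links with
the same invariants of type $r$ are $C_n$-equivalent.

Let $\F_1\supset\F_2\supset\cdots$ be the Vassiliev filtration of the integral
monoid ring of $2k$-component string links, and put $I=\F_1/\F_{r+1}$. This is a
nilpotent ring, finitely generated as an abelian group. So $\Gamma=1+I$ is a
finitely generated nilpotent group. The image of the string link monoid in
$\Gamma$ is a subgroup, being a quotient of the group of $C_{r+1}$-classes, and
it maps onto $G(2k)$ by the choice of $r$. Apply Lemma \ref{sep} in $\Gamma$ to
the preimages of $S^R$ and $S^L$ in this subgroup. We obtain a finite $p$-group
quotient $Q$ of $\Gamma$ in which $\iota(\sigma)$ and $\iota(\sigma')$ lie in
different double cosets. As before, the characteristic function of one of these
double cosets is a link invariant $f$ with values in $\Z/p$ which distinguishes
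the two links. It remains to prove that $f$ is of finite type.

Let $q=|Q|$. The binomial series $(1+q^2x)^{1/q}$ has integer coefficients. So
every element of $1+q^2I$ is a $q$-th power in $\Gamma$, and dies in $Q$. Hence
$f(\beta)$, for a string link $\beta$, depends only on the class $w(\beta)$ of
$\iota(\beta)-1$ in the finite abelian $p$-group $M=I/q^2I$.

The invariant $w$ is of type $r$. On the resolutions $\beta_\epsilon$,
$\epsilon\in\{0,1\}^s$, of a string link with $s$ double points, it therefore has
the form $w(\beta_\epsilon)=\sum_{|T|\leq r}\epsilon_Tw_T$. Here
$T\subset\{1,\dots,s\}$, $\epsilon_T=\prod_{i\in T}\epsilon_i$ and $w_T\in M$.
In the group ring $(\Z/p)[M]$ we get
$$[w(\beta_\epsilon)]=\prod_{|T|\leq r}\bigl(1+\epsilon_T([w_T]-1)\bigr).$$
After expanding, the alternating sum over $\epsilon$ keeps only terms in which
the sets $T$ cover $\{1,\dots,s\}$. Such a term has at least $s/r$ factors in
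the augmentation ideal, which is nilpotent. So the alternating sum vanishes for
large $s$. The same then holds for every $\Z/p$-valued function of $w$, and in
particular for $f$.
\end{proof}

Links which are $C_{n+1}$-equivalent are joined by a chain of isotopies of links
and $C_{n+1}$-equivalences of string links \cite[\S4]{HMe}. Thus links with the
same finite type invariants are, in the terminology of \cite{Me}, not separated
by type $n$ invariants of string links for any $n$. This is Conjecture (HM).

\section{Construction of the Invariants of Type 14}

In this section $k$ is 5 or 6. The translation vectors satisfy Lin's relations
$\sum_i\mathbf{i}^j=0$ and $\sum_jl_{ij}\mathbf{i}^j=0$. So we have a complex
\begin{equation}\label{complex}
0\longrightarrow R^{2k}\overset{B}\longrightarrow R^{k(k-1)}
\overset{A}\longrightarrow\Lambda^3R^k.
\end{equation}
The coordinates of the middle term are indexed by ordered pairs $(i,j)$ with
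$i\neq j$. The map $A$ sends the basis vector $(i,j)$ to $\mathbf{i}^j$, and
$$B(s,t)_{ij}=t_j+s_il_{ij}.$$
We write $A(L)$ and $B(L)$ for the values at a complex symmetric matrix
$L=(l_{ij})$ with zero diagonal. Codimensions refer to the space of such
matrices. A graph is identified with its adjacency matrix.

\begin{lm}\label{B} The map $B(L)$ is injective outside a set of codimension at
least $k-2$. It is injective if every row of $L$ has both a zero and a non-zero
off-diagonal entry.
\end{lm}

\begin{proof} Let $(s,t)\neq0$ be in the kernel. Then $s\neq0$. If no $s_i$
vanishes, the symmetry of $L$ shows that $s_it_i$ does not depend on $i$. So
$l_{ij}=c/(s_is_j)$, and $L$ lies in a family of dimension at most $k$. If
$s_i=0$ and $s_h\neq0$, then $t_j=0$ for $j\neq i$, and so $l_{hj}=0$ for the
$k-2$ indices $j\neq h,i$. Under the hypothesis of the last statement, the zero
entries give $t=0$ and then the non-zero entries give $s=0$.
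\end{proof}

Put $r=k(k-3)$. For a set $S$ of $r$ ordered pairs, let $b_S$ be the maximal
minor of $B$ on the $2k$ rows not in $S$. It is homogeneous of degree $k$. The
next lemma is the classical construction of the determinant of a complex,
cf.\ \cite{BE}.

\begin{lm}\label{theta} There is an element $\Theta\in\Lambda^r(\Lambda^3R^k)$,
unique up to sign and homogeneous of degree $k(k-4)$, such that for all $S$
$$\bigwedge_{(i,j)\in S}\mathbf{i}^j=\pm\,b_S\,\Theta.$$
If $B(L)$ is injective, then $\Theta(L)\neq0$ if and only if $A(L)$ has rank $r$.
\end{lm}

\begin{proof} Over the field of fractions of $R$, the cokernel of $B$ has
dimension $r$. In its top exterior power, the product of the basis vectors
indexed by $S$ is $\pm b_S$ times a fixed generator. Applying $\Lambda^rA$ to
this generator gives $\Theta$, with rational functions as coefficients. By Lemma
\ref{B} the $b_S$ have no common factor, so these coefficients are polynomials.
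Their degree is $r-k$. If $b_S(L)\neq0$, the basis vectors indexed by $S$ form a
basis of the cokernel of $B(L)$, and the last statement follows.
\end{proof}

Suppose that $L$ is the cycle $1,2,\dots,k$. Then
$\omega_i=e_i\wedge e_{i+1}-e_{i-1}\wedge e_i$. Modulo the image of $A(L)$, the
vector $e_i\wedge e_{i+1}\wedge e_j$ is independent of $i$, and it is zero for
$i=j$. So the image is spanned by the basis vectors whose index set contains an
edge of the cycle. For $k=5$ the map $A(L)$ is onto. For $k=6$ its cokernel has
the basis $e_1\wedge e_3\wedge e_5$, $e_2\wedge e_4\wedge e_6$. In both cases
$\Theta(L)\neq0$.

For $k=5$ we have $r=\binom53$, so $\Theta$ is a single polynomial $P$ of degree
5. It is, up to a scalar, the pentad of factor analysis. We need only the
following fact.

\begin{lm}\label{pentad} The monomials of $P$ are exactly the products
$l_{ab}l_{bc}l_{cd}l_{de}l_{ea}$ over the 5-cycles.
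\end{lm}

\begin{proof} The construction is homogeneous under the rescalings
$l_{ij}\mapsto c_ic_jl_{ij}$, and is preserved up to sign by permutations. So
every index occurs twice in every monomial of $P$. Such a monomial is a 5-cycle,
or a triangle times the square of the disjoint edge. Its coefficient is the
value of $P$ at the underlying graph. For a 5-cycle this value is non-zero. For
the triangle $123$ with the edge $45$, the map $B(L)$ is injective but $A(L)$ is
not onto. Indeed, its image is killed by the form which is 1 on
$e_1\wedge e_2\wedge e_4$, $e_2\wedge e_3\wedge e_4$, $e_3\wedge e_1\wedge e_4$
and 0 on the other basis vectors. So this coefficient vanishes.
\end{proof}

\begin{lm}\label{A} For $k=6$, the map $A(L)$ has rank 18 outside a set of
codimension at least 3.
\end{lm}

\begin{proof} Let $P_h$ be the polynomial $P$ in the five indices other than
$h$. We first show that the common zero set of $P_1,\dots,P_6$ has codimension
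at least 3. If not, some 13 of the 15 coordinates are algebraically independent
on one of its components. Each $P_h$ must involve one of the other two
coordinates, so these two have no common index. Say they are $l_{12}$ and
$l_{34}$. Write
$$P_3=a_3l_{12}+c_3,\qquad P_4=a_4l_{12}+c_4.$$
The coefficients are polynomials in the 13 independent coordinates, so
$a_3c_4=a_4c_3$ identically. But at the graph with edges $14,24,25,56,16,13,36$,
Lemma \ref{pentad} gives $c_3\neq0$, $a_4\neq0$ and $c_4=0$. This is a
contradiction.

By symmetry it now suffices to treat matrices with $P_6(L)\neq0$. Let primes
refer to the submatrix $L'$ on the first five indices. Put $V'=\C^5$ and
$y=\lambda_6\in V'$. After discarding a set of codimension at least 3, we may
assume that $B(L')$ is injective and that $y$ lies in none of the subspaces
$\ell_i=\langle e_i,\lambda_i'\rangle$. Then $A(L')$ is onto, and its kernel is
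the image of $B(L')$.

Let $\Omega$ be a linear form killing the image of $A(L)$. The form
$\xi\mapsto\Omega(\xi\wedge e_6)$ on $\Lambda^2V'$ kills the $\omega_i'$ and
$y\wedge V'$. If it is zero, then $\Omega$ kills the image of $A(L')$, and so
$\Omega=0$. It is thus enough to show that the $\omega_i'$ and $y\wedge V'$ span
a space of dimension 8. As $\dim(y\wedge V')=4$, this follows if
$\sum c_i\omega_i'\in y\wedge V'$ implies that all $c_i$ are equal.

Suppose then that $\sum c_i\omega_i'\in y\wedge V'$. We get
$\sum c_i\omega_i'\wedge y=0$, so the vector $(c_iy_j)_{i\neq j}$ is in the
kernel of $A(L')$. It is therefore of the form $B(L')(s,t)$. Regarding $t$ as a
vector of $V'$, we find
$$c_iy-t\in\ell_i\qquad\text{for }i=1,\dots,5.$$
If $y$ and $t$ were independent, each $\ell_i$ would contain a non-zero vector
of $\langle y,t\rangle$. The image of $A(L')$ would then die in
$\Lambda^3(V'/\langle y,t\rangle)\neq0$, which is impossible. So $t=cy$ for some
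$c$. Since $y\notin\ell_i$, every $c_i$ equals $c$.
\end{proof}

From now on $k=6$. Let $C$ be the cokernel of $A$. Identify
$\Lambda^{20}(\Lambda^3R^6)$ with $R$, and put
$$\Pi(v,w)=\Theta\wedge v\wedge w,\qquad v,w\in\Lambda^3R^6.$$
The coefficients of $\Pi$ are homogeneous of degree 12. Since $A$ has rank 18,
$\Pi$ descends to an alternating form on $C$.

\begin{lm}\label{dual} The map $C\to\operatorname{Hom}_R(C,R)$,
$v\mapsto\Pi(v,\cdot)$, is an isomorphism. In particular, there is no non-zero
solution of length 3 and degree less than 12.
\end{lm}

\begin{proof} By Lemmas \ref{B} and \ref{A}, the ideal of $12\times12$ minors of
$B$ has height at least 4, and the ideal of $18\times18$ minors of $A$ has height
at least 3. By the Buchsbaum--Eisenbud criterion \cite[Theorem 1.4.13]{BH}, the
complex (\ref{complex}) is a free resolution of $C$.

Let $\mathfrak p$ be a prime ideal of $R$. If its height is at most 2, then
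$C_{\mathfrak p}$ is free of rank 2, and $\Pi$ is non-degenerate modulo
$\mathfrak p$ by Lemma \ref{theta}. So our map is an isomorphism at
$\mathfrak p$. If the height is 3, then $B$ splits at $\mathfrak p$, and
$C_{\mathfrak p}$ has projective dimension at most 1. In all cases the projective
dimension is at most 2. The Auslander--Buchsbaum formula now gives
$\operatorname{depth}C_{\mathfrak p}\geq\min(2,\operatorname{ht}\mathfrak p)$, so
$C$ is reflexive \cite[Proposition 1.4.1]{BH}. A map between reflexive
$R$-modules which is an isomorphism in codimension one is an isomorphism.

The solutions of length 3 are the elements of $\operatorname{Hom}_R(C,R)$. They
are thus generated by twenty forms which are homogeneous of degree 12.
\end{proof}

For $r<s<t$ define
$$\Phi_{rst}=\Pi(e_r\wedge e_s\wedge e_t,\ \nu).$$
To make this explicit, let $S$ consist of all pairs $(i,j)$ with $i,j\leq5$
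except $(5,3)$ and $(5,4)$. These are the 18 vectors selected in \cite{L2}.
Expanding the minor gives $b_S=\pm b$, where
$$b=l_{16}\,l_{26}\,l_{36}\,l_{46}\,(l_{35}l_{46}-l_{36}l_{45}).$$
Therefore, with a sign independent of $r,s,t$,
$$\Phi_{rst}=\pm\frac1b\,\det\Bigl((\mathbf{i}^j)_{(i,j)\in S},\
e_r\wedge e_s\wedge e_t,\ 2\mu-\rho\Bigr).$$

\begin{thm}\label{fourteen} Each $\Phi_{rst}$ is a non-trivial link-homotopy
invariant polynomial of degree 14, and hence an invariant of type 14. It changes
sign when all six components are reversed. Every link-homotopy invariant
polynomial for $k=6$ of the form $\sum f_{rst}\,\mu(rst)+f$, with
$f_{rst},f\in R$, is an $R$-linear combination of $1$ and the $\Phi_{rst}$.
\end{thm}

\begin{proof} The form $\Pi(v,\cdot)$ kills all $\mathbf{i}^j$. This gives the
invariance and, by the property of $\nu$, the change of sign. When $L$ is the
6-cycle, our description of the cokernel shows that $\Phi_{135}$ is a non-zero
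multiple of $\nu(246)=2\mu(246)$. By permuting indices, every form
$\Pi(e_r\wedge e_s\wedge e_t,\cdot)$ is non-zero. So every $\Phi_{rst}$ is
non-trivial, of degree $12+2$. In the last statement the coefficients $f_{rst}$
form a solution of length 3, and Lemma \ref{dual} applies.
\end{proof}

Applied to six-component sublinks, the $\Phi_{rst}$ give invariants of type 14
detecting invertibility for every $k\geq6$. Lin's invariant of degree 22 is the
determinant of the 18 vectors together with $\rho$ and $\mu$, so it equals
$$\pm\tfrac12\,b\sum_{r<s<t}\rho(rst)\,\Phi_{rst}.$$

\section{Lower Bounds for the Type}

To prove that 14 is optimal, we must also rule out longer $\mu$-numbers. The
cases $m=5,6$ of the following lemma correspond to Theorems 2 and 3 of
\cite{MT}. We include short proofs for them.

\begin{lm}\label{long} For $k=6$ there is no non-zero solution of length
$m\geq4$.
\end{lm}

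\begin{proof} We use the following principle: a homogeneous linear system with
polynomial coefficients has only the zero solution if this is so for one value
of the variables.

For $m=6$, equation (\ref{sol}) reads $l_{ij}\Omega(i,j\,|\,S)=0$, and we are
done.

Let $m=5$. If $i,j,h$ are the three labels not in $S$, then (\ref{sol}) gives
$$l_{ij}\Omega(i,j\,|\,S)=l_{jh}\Omega(j,h\,|\,S)=l_{hi}\Omega(h,i\,|\,S).$$
Set $l_{12}=0$ and all other linking numbers equal to 1. By the IHX relation, the
trees with a given set of labels are spanned by the combs with two prescribed
labels at opposite ends. If the set contains 1 but not 2, the trees are spanned
by combs $(1,j\,|\,S)$, on which $\Omega$ vanishes because $l_{12}=0$. The same
holds with 1 and 2 exchanged. If the set contains 1 and 2 and omits $h$, the
trees are spanned by combs $(1,j\,|\,S)$ with 2 in $S$. Then
$\Omega(1,j\,|\,S)=\Omega(j,h\,|\,S)$, which is zero by the previous case.

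Let $m=4$. Write $(ab\,|\,cd)$ for the tree in which $a,b$ meet at one vertex and
$c,d$ at the other, and put $w(ab\,|\,cd)=l_{ab}l_{cd}\,\Omega(ab\,|\,cd)$. Then
$w$ is antisymmetric in each pair and symmetric under the exchange of the pairs.
By (\ref{sol}),
\begin{equation}\label{flow}
\sum_bw(ab\,|\,cd)=0.
\end{equation}
Consider the polytope $\{x\in[0,1]^6:\sum x_i=3\}$, whose vertices are the
3-element subsets of $\{1,\dots,6\}$. For each permutation $abcdef$, assign the
value $\operatorname{sgn}(abcdef)\,w(ab\,|\,cd)$ to the edge directed from $abe$
to $abf$. This is a well-defined 1-cochain. The 2-faces of the polytope are the
triangles $\{abe,abf,aef\}$ and $\{abe,abf,abd\}$, and on each of them the
cocycle condition is an instance of (\ref{flow}). So there is a function $\gamma$
on the vertices with
$$\operatorname{sgn}(abcdef)\,w(ab\,|\,cd)=\gamma(abe)-\gamma(abf).$$
The symmetry $w(ab\,|\,cd)=w(cd\,|\,ab)$ says that $\gamma(T)+\gamma(T^c)$ is
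constant along edges. After adding a constant to $\gamma$, we have
$\gamma(T^c)=-\gamma(T)$.

Put $u_{ab}=1/l_{ab}$. For each pair $\{e,f\}$, the IHX relation on the other
four labels becomes
\begin{equation}\label{ihx}
\sum u_{ab}u_{cd}\bigl(\gamma(abe)-\gamma(abf)\bigr)=0,
\end{equation}
where the sum is over the three partitions $\{ab,cd\}$ of these labels. This is
a linear system for $\gamma$ with coefficients polynomial in the $u_{ab}$. Set
$u_{ab}=1$ for
$$ab=12,\ 13,\ 23,\ 45,\ 46,\ 56,\ 15,\ 25,\ 36,$$
and $u_{ab}=0$ otherwise. Let $x=\gamma(123)$. For $e\leq3<f$, equation
(\ref{ihx}) has a single term unless $\{e,f\}$ is $\{2,4\}$ or $\{1,4\}$. These
seven equations give $\gamma(T)=x$ for every $T\neq134,234$ meeting $\{1,2,3\}$
in two elements. The equations for $\{2,4\}$ and $\{1,4\}$ then give
$$\gamma(134)=x+\gamma(125)-\gamma(145)=3x,\qquad
\gamma(234)=x+\gamma(125)-\gamma(245)=3x.$$
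Finally, the equation for $\{4,6\}$ reads
$$0=\gamma(134)-\gamma(136)+\gamma(234)-\gamma(236)=4x.$$
So $\gamma=0$, and hence $\Omega=0$.
\end{proof}

\begin{thm}\label{optimal} Every rational finite type link-homotopy invariant of
six-component links is a polynomial in the $l_{ij}$ and $\mu(rst)$. If it is of
type 13, it is a polynomial in the $l_{ij}$ alone. Thus 14 is the least type of
a non-trivial rational invariant, and also the least type of one which detects
invertibility.
\end{thm}

\begin{proof} By Lemma \ref{type}, an invariant of type $d$ is a link-homotopy
invariant polynomial of degree at most $d$. By Lemmas \ref{top} and \ref{long},
it has no variable of length greater than 3. If it is non-trivial, Lemmas
\ref{top} and \ref{dual} give $d-2\geq12$. Linking numbers are unchanged when
all components are reversed, so the last statement follows from Theorem
\ref{fourteen}.
\end{proof}

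We end with what we can prove for more components.

\begin{thm}\label{general} For any $k$, a non-trivial link-homotopy invariant
polynomial in the $l_{ij}$ and $\mu(rst)$ has degree at least 11. If there is one
of degree less than 14, then there is one with $k=7$ or $k=8$.
\end{thm}

\begin{proof} Among all non-zero solutions $\Omega$ of length 3, for all $k$,
choose one of least degree $n$, and then with least $k$. The invariant
$\Omega(\mu)$ has degree $n+2$, which is minimal by Lemma \ref{top}. Suppose that
$n<12$. A solution on fewer than six indices extends by zero to six, so $k\geq7$
by Lemma \ref{dual}. The equations are homogeneous in each index. We may
therefore assume that every monomial of $\Omega(\mu)$ contains the index $a$ the
same number $w_a$ of times. Then $\sum w_a=2n+3$.

We claim that $w_a\geq3$ for all $a$. Write
$\Omega(ijh)=\Omega(e_i\wedge e_j\wedge e_h)$. The values $\Omega(ajh)$ are not
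all zero, since otherwise a coefficient of $\Omega$ with respect to the variables
$l_{ah}$ would be a solution on $k-1$ indices. They have degree $w_a-1$ in these
variables, and satisfy $\sum_hl_{ah}\Omega(ajh)=0$. This excludes $w_a\leq1$. If
$w_a=2$, write $\Omega(ajh)=\sum_gl_{ag}\Omega'(jhg)$. The same equation shows
that $\Omega'$ is totally antisymmetric. The equations
$\sum_hl_{ih}\Omega(aih)=0$ then show that $\Omega'$ is a solution of degree
$n-1$, contrary to the choice of $\Omega$.

Hence $2n+3\geq3k$. With $k\geq7$ and $n\leq11$, this gives $n\geq9$ and
$k\leq8$.
\end{proof}

\end{document}
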